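# Fundamental solution of Fokker - Planck equation in a half-space with a partially absorbing wall

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

The fundamental solution in a half-space is obtained in the time domain, as an explicit double integral, for a wall which reflects any fraction $r<1$ of the particles and absorbs the rest. The formula is exact without damping, and for any damping accompanied by a matched linear force. For constant damping without force it gives explicit two-sided bounds. The result is compared with known special cases.

In unlimited space the Fokker - Planck equation has a Gaussian fundamental solution (ref. [1], and earlier [2, 3]). The problem with a wall, raised in [4], is much harder. For an absorbing wall the Laplace transform of the solution is known (ref. [5, 6]), but according to the review [7] its analytic inversion "appears out of the question" even without damping. In the time domain there are formulas for undamped paths which begin and end on the wall (ref. [8, 9]), and iterated first-passage integrals built on them (see [10]). For a partially absorbing wall there are results on the survival probability (ref. [11, 12]). Recent papers give sharp boundary regularity for both kinds of wall (ref. [13, 14]).

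Here we find the solution itself, for arbitrary initial and final states. The results are the formulas (34-35) and (38) and the bounds (41).

We take the equation of [1] in the half-space $y_1>0$:

$$\frac{\partial n}{\partial t}+\mathbf w\cdot\nabla_{\mathbf y}n-\alpha\,\nabla_{\mathbf w}\cdot(\mathbf w\,n)=k\,\Delta_{\mathbf w}n, \tag{1}$$

$$n(t,\mathbf y,w_1,w_2,w_3)=r\,n(t,\mathbf y,-w_1,w_2,w_3)\quad\text{for } y_1=0,\ w_1>0, \tag{2}$$

where

$n$ - density of particles;

$\mathbf y,\mathbf w$ - position and velocity at time $t$;

$\mathbf x,\mathbf v$ - their initial values;

$\alpha\ge0$, $k>0$ - damping and diffusion coefficients;

$r$ - probability of reflection, $0\le r<1$.

Dividing positions and velocities by $\sqrt k$, we make $k=1$. The three directions are independent, so the fundamental solution is

$$G^{\alpha,r}_t(x_1,v_1;y_1,w_1)\ G^{\rm free}_t(x_2,v_2;y_2,w_2)\ G^{\rm free}_t(x_3,v_3;y_3,w_3), \tag{3}$$

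where $G^{\rm free}$ is the one-dimensional factor of formula (27) of [1]. Only the first factor is unknown. We drop the index 1 and write $z=(x,v)$, $z'=(y,w)$.

A reflected path can be unfolded into a path $Z=(X,V)$ on the whole line, driven by a Wiener process $W$:

$$dX=V\,dt,\qquad dV=-\alpha V\,dt+\sqrt2\,dW. \tag{4}$$

Let $N(t)$ be the number of zeros of $X$ in $(0,t]$. The particle survives with probability $r^{N(t)}$, where $0^0=1$. Its density for $x,y>0$ is therefore

$$G^{\alpha,r}_t(z,z')=M_t(z,z')+M_t(z,-z'),\qquad M_t(z,z')\,dz'=E_z\big[r^{N(t)};\,Z_t\in dz'\big]. \tag{5}$$

Up to formula (35) we put $\alpha=0$ and write $G^r$ for $G^{0,r}$. The derivation also needs negative $r$, so we allow $-1<r<1$. The generator and the transition density of (4) are

$$L=v\frac{\partial}{\partial x}+\frac{\partial^2}{\partial v^2},\qquad p_t(z,z')=\frac{\sqrt3}{2\pi t^2}\exp\left\{-\frac{(w-v)^2}{4t}-\frac{3}{t^3}\Big(y-x-t\,\frac{v+w}{2}\Big)^2\right\}. \tag{6}$$

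Let $I(s)$ be the coordinate $X(s)$ of the path started at $z=0$. Besides standard stochastic calculus we rely on three known facts.

1. A path started at $z\ne0$ almost surely never reaches $x=v=0$ (ref. [8]). So all zeros of $X$ are simple and $N(t)$ is finite.

2. If $f$ is smooth, every distribution solution of $(\lambda-L)u=f$ is smooth (ref. [15]).

3. Given $Z_0=z$ and $Z_1=z'$, the path $X(\sigma)$, $0\le\sigma<1$, has the law of $(1-\sigma)^3\,Y\big(\sigma/(1-\sigma)\big)$ (see [16]), where

$$Y(s)=x+as+bs^2+ys^3+I(s),\qquad a=v+3x,\quad b=3y-w. \tag{7}$$

In the third fact both processes are Gaussian. Their mean is the cubic with the prescribed end values and slopes, and their covariance is $\frac13\sigma^2(1-\sigma')^2(3\sigma'-\sigma-2\sigma\sigma')$ for $\sigma\le\sigma'$. This covariance is invariant under reversal of time, hence

$$G^r_t(x,v;y,w)=G^r_t(y,-w;x,-v). \tag{8}$$

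The third fact also gives

$$M_1(z,z')=p_1(z,z')\,P(x,a,b,y),\qquad P=E\,r^{N}, \tag{9}$$

where $N$ counts the positive zeros of $Y$. These zeros are simple, by the first fact and Girsanov's theorem, and $I(s)=o(s^2)$ at infinity. So for $x>0$, $y\neq0$ a sufficiently small change of the coefficients almost surely leaves $N$ unchanged, and $P$ is continuous there.

We begin with some special solutions. Define $\theta\in(0,1)$ by

$$r=2\sin\chi,\qquad \chi=\frac{\pi}{6}(1-2\theta). \tag{10}$$

Replacing $r$ by $-r$ replaces $\theta$ by $1-\theta$. For $0<\mu<1$, $x>0$ and $\zeta=v/(9x)^{1/3}$ put

$$h_\mu(x,v)=(9x)^{\mu/3}\left[\frac{\Gamma(\frac13)}{\Gamma(\frac{1-\mu}3)}\,{}_1F_1\Big(-\frac\mu3;\frac23;\zeta^3\Big)+\frac{\Gamma(-\frac13)}{\Gamma(-\frac\mu3)}\,\zeta\ {}_1F_1\Big(\frac{1-\mu}3;\frac43;\zeta^3\Big)\right]. \tag{11}$$

These are the known stationary solutions (ref. [6, 11, 14]). Kummer's equation and homogeneity give

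$$Lh_\mu=0,\qquad 3x\,\partial_xh_\mu+v\,\partial_vh_\mu=\mu h_\mu. \tag{12}$$

For $v>0$ the bracket in (11) is Tricomi's function $U(-\frac\mu3,\frac23,\zeta^3)=\zeta\,U(\frac{1-\mu}3,\frac43,\zeta^3)$. It is positive and behaves as $\zeta^\mu$ at infinity (ref. [17]). For $\zeta\to-\infty$ we use ${}_1F_1(c_1;c_2;\zeta^3)\sim\Gamma(c_2)|\zeta|^{-3c_1}/\Gamma(c_2-c_1)$. The bracket then behaves as $|\zeta|^\mu\big(\sin\frac{\pi(1-\mu)}3-\sin\frac{\pi\mu}3\big)/\sin\frac\pi3$.

So $h_\mu$ is continuous for $x\ge0$, it is bounded by ${\rm const}\cdot(x^{1/3}+|v|)^\mu$, and

$$h_\mu(0,v)=v^\mu,\qquad h_\mu(0,-v)=2\sin\frac{\pi(1-2\mu)}6\ v^\mu\qquad(v>0). \tag{13}$$

The projective symmetry of the equation (ref. [18]) preserves the wall. It turns $h_\mu$ into

$$g^\mu_t(x,v)=t^{-2-\mu}\,e^{-Q_t(x,v)}\,h_\mu\Big(x,\,v+\frac{3x}{t}\Big),\qquad Q_t(x,v)=\frac{3x^2}{t^3}+\frac{3xv}{t^2}+\frac{v^2}{t}. \tag{14}$$

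We verify directly that $\partial_tg^\mu=Lg^\mu$. The factor $t^{-2}e^{-Q_t}$ is a multiple of $p_t(z,0)$ and solves this equation. So for $\phi=t^{-\mu}h(x,u)$, with $h=h_\mu$ and $u=v+3x/t$, we need $\partial_t\phi=L\phi-2\,\partial_vQ_t\,\partial_v\phi$. By the first relation (12) the right side is

$$-t^{-\mu}\left(\frac{3xh_x+uh_u}{t}+\frac{3x}{t^2}h_u\right).$$

By the second relation (12) this equals $\partial_t\phi$.

The form $Q_t$ is positive definite, so with some $c_0>0$

$$|g_t^\mu(x,v)|\le{\rm const}\cdot t^{-2-\mu/2}e^{-c_0(x^2/t^3+v^2/t)},\qquad \int_0^\infty|g^\mu_t(x,v)|\,dx\le{\rm const}\cdot t^{-(1+\mu)/2}. \tag{15}$$

We measure the violation of the wall condition by the defect

$$D_ru(v)=u(0,-v)-r\,u(0,v),\qquad v>0. \tag{16}$$

Fix $\lambda>0$ and put $\tilde g^\mu=\int_0^\infty e^{-\lambda t}g^\mu_t\,dt$. By (13-15) this function is continuous for $x\ge0$, $z\ne0$, and

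$$(\lambda-L)\tilde g^\mu=0\quad(x>0),\qquad D_r\tilde g^{\theta}=0,\qquad D_{-r}\tilde g^{1-\theta}=0. \tag{17}$$

Next we characterize the Laplace transform of $G^r$. Let $f$ be smooth with compact support in $x>0$, and let $\bar f(z)=f(z)+f(-z)$. Put

$$R_rf(z)=\int_0^\infty e^{-\lambda t}\!\int G^r_t(z,z')f(z')\,dz'\,dt=\int_0^\infty e^{-\lambda t}E_z\big[r^{N(t)}\bar f(Z_t)\big]\,dt. \tag{18}$$

We show that $R_rf$ is the only function, bounded and continuous for $x\ge0$, $z\neq0$, which satisfies

$$(\lambda-L)u=f\quad(x>0),\qquad D_ru=0. \tag{19}$$

Write the paths as $x+vt+I(t)$. Their zeros are simple, so $u=R_rf$ is continuous for $x>0$ and has a limit at each point $(0,\pm v)$, $v>0$. Paths started near $(0,-v)$ have one additional zero close to $t=0$. Otherwise they are, in the limit, mirror images of the paths from $(0,v)$. This gives $D_ru=0$.

The probability of $N(t)>0$ is $o(t)$, locally uniformly in $x>0$. With $u$ extended evenly, the Markov property gives $u(z)=tf(z)+e^{-\lambda t}E_zu(Z_t)+o(t)$. So the equation holds in the sense of distributions, and $u$ is smooth by the second fact.

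If $u$ is the difference of two solutions and $T$ is the first zero of $X$, Itô's formula gives $u(z)=E_z[e^{-\lambda T}u(0,V_T)]$ with $V_T<0$. Then $\sup|u|\le|r|\sup|u|$, and $u=0$.

After reversal of velocities, (19) is the Laplace transform of the problem (1-2). Together with (8), this confirms that (5) is the fundamental solution.

The main step is to see what integration in $x$ does to the wall condition. Put

$$Ju(x,v)=-\int_x^\infty u(\xi,v)\,d\xi. \tag{20}$$

We apply $J$ to two functions, $u=R_{-r}\partial_xf$ and $u=\tilde g^{1-\theta}$. Both satisfy $D_{-r}u=0$ and $(\lambda-L)u=\partial_xf$, with $f=0$ in the second case.

In both cases $Ju$ is bounded and continuous for $x\ge0$, including the origin. For the second function this follows from (15), because $t^{-(1+\mu)/2}$ is integrable at zero. The first function is bounded by

$${\rm const}\int_0^\infty e^{-\lambda t}\,{\rm Prob}\big(|x+vt+I(t)|\le {\rm const}\big)\,dt.$$

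The integral of this bound over all real $x$ is finite and independent of $v$, and it converges locally uniformly in $v$.

The distribution $(\lambda-L)Ju-f$ has zero $x$-derivative and tends to zero as $x\to\infty$. So it vanishes:

$$(\lambda-L)Ju=f,\qquad\text{that is,}\qquad \partial_v^2Ju=\lambda Ju-vu-f. \tag{21}$$

Let $x\to0$ in (21) for $v\ne0$. For the defect we obtain

$$(D_rJu)''=\lambda\,D_rJu+v\,D_{-r}u=\lambda\,D_rJu.$$

The defect is bounded, hence

$$D_rJu(v)=(1-r)\,Ju(0,0)\,e^{-\sqrt\lambda\,v}. \tag{22}$$

Thus the defects of our two integrals are proportional. Moreover $J\tilde g^{1-\theta}(0,0)\neq0$, because $g^\mu_t(x,0)>0$. So there is a number $\ell_r(f)$ for which $JR_{-r}\partial_xf+\ell_r(f)J\tilde g^{1-\theta}$ has zero defect. This combination solves (19) and therefore equals $R_rf$. Differentiation in $x$ gives

$$\partial_xR_rf-R_{-r}\partial_xf=\ell_r(f)\,\tilde g^{1-\theta}. \tag{23}$$

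To find $\ell_r$ we use the pairing $\langle\varphi,f\rangle=\int_{x>0}\varphi(x,-v)f(x,v)\,dx\,dv$. The operators $R_{\pm r}$ are symmetric for it by (8), and $\partial_x$ is antisymmetric. So the transpose of the operator in (23) is the same operator with $-r$ in place of $r$. For all test functions $\varphi,f$ this gives

$$\ell_r(f)\,\langle\varphi,\tilde g^{1-\theta}\rangle=\ell_{-r}(\varphi)\,\langle\tilde g^{\theta},f\rangle. \tag{24}$$

Hence $\ell_r(f)=2C\langle\tilde g^\theta,f\rangle$ and $\ell_{-r}(\varphi)=2C\langle\tilde g^{1-\theta},\varphi\rangle$ with one constant $C$.

Multiply positions by $\kappa^3$, velocities by $\kappa$ and $\lambda$ by $\kappa^{-2}$. The kernel of the left side of (23) and the product $\tilde g^{1-\theta}\tilde g^\theta$ are both multiplied by $\kappa^{-5}$. So $C$ does not depend on $\lambda$, and we can invert the Laplace transform. In the sense of distributions on $x,y>0$,

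$$\partial_xG^r_t+\partial_yG^{-r}_t=2C\int_0^tg^{1-\theta}_s(x,v)\,g^\theta_{t-s}(y,-w)\,ds. \tag{25}$$

The parity of $N$ is fixed by the signs of the end points, so $G^{-r}_t(z,z')=M_t(z,z')-M_t(z,-z')$. We take the sum and the difference of (25) and the same equation for $-r$. The two results combine into one, valid for $x>0$, $y\ne0$:

$$(\partial_x+\partial_y)M_t=C\int_0^tF_{s,t}\,ds, \tag{26}$$

where, with $\varepsilon={\rm sign}\,y$,

$$F_{s,t}(x,v;y,w)=g^{1-\theta}_s(x,v)\,g^{\theta}_{t-s}(\varepsilon y,-\varepsilon w)+\varepsilon\,g^{\theta}_s(x,v)\,g^{1-\theta}_{t-s}(\varepsilon y,-\varepsilon w). \tag{27}$$

Equation (26) describes a shift of the path by a constant. We now extend it to a shift by any cubic. Put $t=1$, call the integration variable $\sigma$, and substitute $\sigma=s/(1+s)$. In the variables (7),

$$v+\frac{3x}\sigma=a+\frac{3x}s,\qquad Q_\sigma(x,v)=Q_1(x,v)+Q_s(x,a),$$

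$$\frac{3y}{1-\sigma}-w=b+3ys,\qquad Q_{1-\sigma}(y,-w)=Q_1(y,-w)+Q_{1/s}(y,b),$$

$$p_1=\frac{\sqrt3}{2\pi}\exp\{-Q_1(x,v)-Q_1(y,-w)-3xy+ab\}.$$

Therefore $F_{\sigma,1}\,d\sigma=p_1\,(1+s)^3\rho(s)\,ds$, where

$$\begin{aligned}\rho(s)=\frac{2\pi}{\sqrt3}\,e^{3xy-ab-Q_s(x,a)-Q_{1/s}(y,b)}\Big[&s^{\theta-3}\,h_{1-\theta}\big(x,a+\tfrac{3x}s\big)\,h_\theta\big(\varepsilon y,\varepsilon(b+3ys)\big)\\ &+\varepsilon s^{-2-\theta}\,h_{\theta}\big(x,a+\tfrac{3x}s\big)\,h_{1-\theta}\big(\varepsilon y,\varepsilon(b+3ys)\big)\Big].\end{aligned} \tag{28}$$

Regard $P$ and $\rho$ as functions of the cubic $H(s)=x+as+bs^2+ys^3$. Denote by $\partial_\delta$ the derivative in the direction of a cubic $\delta$. A common shift of $x$ and $y$ leaves $p_1$ unchanged and moves $H$ in the direction $(1+s)^3$. So (26) says that

$$\partial_\delta P=C\int_0^\infty\delta(s)\,\rho(s)\,ds \tag{29}$$

for $\delta=(1+s)^3$. The derivative is classical, since $P$ and the right side are continuous.

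The process $\kappa^{-3/2}I(\kappa s)$ has the same law as $I(s)$. Hence $P(H_\kappa)=P(H)$ for $H_\kappa(s)=\kappa^{-3/2}H(\kappa s)$. From (28) we get $\rho(H_\kappa;s)=\kappa^{5/2}\rho(H;\kappa s)$. Applying (29) at the point $H_\kappa$, we obtain (29) at the point $H$ for $\delta=(1+s/\kappa)^3$. Four different values of $\kappa$ give a basis of cubics. So $P$ is continuously differentiable, and (29) holds for every cubic.

We return to the original variables and rescale time. If a cubic $\delta$ is added to the mean path on $[0,t]$, then

$$\partial_\delta\Big(\frac{M_t}{p_t}\Big)=\frac C{p_t}\int_0^t\delta(s)\,F_{s,t}\,ds. \tag{30}$$

It remains to find $C$. In (29) take $\delta=s^2$ and $a=1$, integrate between two positive values of $b$, and let $x,y\to+0$. The function $s+bs^2+I(s)$ is positive for small and for large $s$, and its zeros are simple. So $P$ tends to $P_0(b)=P(0,1,b,0)$. On the right side we use dominated convergence, since $Q_s(x,a)\ge a^2/4s$ and $Q_{1/s}(y,b)\ge b^2s/4$. In terms of the Macdonald function, $\int_0^\infty s^{\nu-1}e^{-1/s-b^2s}ds=2b^{-\nu}K_\nu(2b)$, and we obtain

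$$P_0'(b)=\frac{4\pi C}{\sqrt3}\,e^{-b}\,\big[K_\theta(2b)+K_{1-\theta}(2b)\big]. \tag{31}$$

For large $b$ the function $s+bs^2+I(s)$ has no positive zeros, so $P_0(\infty)=1$. By scaling and the zero-one law, $I(s)/s^{3/2}$ is above $1$ and below $-1$ at arbitrarily large times. So $s+I(s)$ changes sign infinitely often, $N\to\infty$ as $b\to0$, and $P_0(+0)=0$.

We integrate (31) with the help of the formula (ref. [19])

$$\int_0^\infty e^{-b}K_\nu(2b)\,db=\frac{\pi\sin(\pi\nu/3)}{\sqrt3\,\sin\pi\nu}.$$

This gives

$$1=\frac{4\pi^2C}{3}\cdot\frac{\sin\frac{\pi\theta}3+\sin\frac{\pi(1-\theta)}3}{\sin\pi\theta}=\frac{4\pi^2C}3\cdot\frac{\cos\chi}{\cos3\chi}. \tag{32}$$

Since $\cos3\chi=(1-4\sin^2\chi)\cos\chi$, we find from (10)

$$C=\frac{3(1-r^2)}{4\pi^2}. \tag{33}$$

Now add $m(t-s)$ to the path and let $m$ grow from zero to infinity. This does not change $y$ or $p_t$. For large $m$ the path is strictly decreasing, so it has no zero if $y>0$ and one zero if $y<0$. Thus $M_t/p_t$ tends to $1$ or to $r$. We integrate (30) in $m$ and substitute into (5). For all $t,x,y>0$ and all $v,w$ the result is

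$$\boxed{\begin{aligned}G^r_t(x,v;y,w)={}&p_t(x,v;y,w)+r\,p_t(x,v;-y,-w)\\&-\frac{3(1-r^2)}{4\pi^2}\sum_\pm\int_0^\infty\!dm\int_0^t(t-s)\,F_{s,t}(x+mt,\,v-m;\ \pm y,\,\pm w-m)\,ds.\end{aligned}} \tag{34}$$

Here $F$ is given by (27), $g$ by (14) and (11), and $\theta$ by (10). The integrals converge absolutely by (15).

For the absorbing wall we can integrate (26) itself, since $M_t/p_t\to1$ under a large constant shift. This gives a shorter expression:

$$\boxed{G^0_t(x,v;y,w)=p_t(x,v;y,w)-\frac3{2\pi^2}\int_0^\infty\!dm\int_0^tg^{1/2}_s(x+m,v)\ g^{1/2}_{t-s}(y+m,-w)\,ds.} \tag{35}$$

We now restore damping, with $0\le r<1$. Let $\alpha(t)$ and $k(t)>0$ be arbitrary smooth functions, and put

$$A=\int_0^t\alpha\,ds,\qquad\psi=k^{-1/4}e^{-3A/4},\qquad\tau=\int_0^te^{-A}\psi^{-2}ds,\qquad\omega^2=-\frac{\psi''+\alpha\psi'}{\psi}. \tag{36}$$

Let the force $-\omega^2X$ act normally to the wall, so that $dV=-(\alpha V+\omega^2X)\,dt+\sqrt{2k}\,dW$. For $\xi=X/\psi$ and $\eta=e^A(\psi V-\psi'X)$ we calculate

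$$d\xi=\eta\,d\tau,\qquad d\eta=e^A\psi\sqrt{2k}\,dW,\qquad(d\eta)^2=2k\psi^4e^{3A}\,d\tau=2\,d\tau. \tag{37}$$

So $(\xi,\eta)$ is the undamped process in the time $\tau$, and $\xi$ has the same zeros as $X$. The change of variables is linear, with Jacobian $e^A$. Therefore the fundamental solution with the wall is

$$e^{A(t)}\,G^r_{\tau(t)}\left(\frac x{\psi(0)},\ \psi(0)v-\psi'(0)x;\ \frac y{\psi(t)},\ e^{A(t)}\big(\psi(t)w-\psi'(t)y\big)\right). \tag{38}$$

For constant $\alpha$ and $k$ this solves the damped oscillator with $\omega^2=3\alpha^2/16$. Such equivalences are known in unlimited space (ref. [18]). There is no force when $\alpha$ is constant and $k=e^{-3\alpha t}$, or when $k=1$ and $\alpha=4/(t+t_0)$.

The last case lets us estimate the solution of (1-2) for constant $\alpha>0$ and $k=1$. Denote by $\langle\cdot\rangle$ the average over undamped paths from $z$ to $\pm z'$, taken with the weight $r^N$ and normalized by $G^r_t(z,z')$. It is a probability average, because $r\ge0$ and the path from $z$ to $z'$ stays positive with positive probability. For a damping $\alpha(s)$, Girsanov's theorem and Itô's formula for $\alpha V^2$ give

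$$G^{\alpha,r}_t=G^r_t\,\exp\left\{\frac A2+\frac{\alpha(0)v^2-\alpha(t)w^2}4\right\}\left\langle\exp\Big(-\frac14\int_0^t(\alpha^2-\alpha')V^2ds\Big)\right\rangle. \tag{39}$$

Put $t_0=\sqrt{20}/\alpha$ and $q=1+t/t_0$. For the damping $4/(s+t_0)$ the coefficient of $V^2$ in (39) is $\beta(s)=20/(s+t_0)^2$. Denote the corresponding exponential inside the average by $\Xi$. For this damping $e^A=q^4$, $\psi=q^{-3}$ and $\tau=t_0(q^3-1)/3$. Comparison of (38) with (39) gives $B=\langle\Xi\rangle$ explicitly:

$$B=q^2\exp\left\{\frac{w^2}{qt_0}-\frac{v^2}{t_0}\right\}\frac{G^r_\tau\big(x,\ v+3x/t_0;\ q^3y,\ qw+3y/t_0\big)}{G^r_t(x,v;y,w)}. \tag{40}$$

On $[0,t]$ we have $\beta\le\alpha^2\le q^2\beta$. So the exponential for the constant damping $\alpha$ lies between $\Xi^{q^2}$ and $\Xi$. By Jensen's inequality $\langle\Xi^{q^2}\rangle\ge B^{q^2}$. For all $\alpha,t,x,y>0$ and all $v,w$ we obtain

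$$\boxed{B^{\,(1+\alpha t/\sqrt{20})^2}\ \le\ \frac{G^{\alpha,r}_t(x,v;y,w)}{e^{\alpha t/2+\alpha(v^2-w^2)/4}\ G^r_t(x,v;y,w)}\ \le\ B.} \tag{41}$$

These bounds contain no unspecified constants. For $\alpha t\le1$ they fix the logarithm of the ratio within a factor $3/2$, uniformly up to the wall and for all velocities.

Let us compare the solution with three known results. The derivation did not use any of them.

First, take paths which begin and end on the wall, with $v>0>w$, and put $u=v|w|/t$. By scaling, (31) and (33) give

$$\frac{M_t}{p_t}(+0,v;+0,w)=\frac{\sqrt3\,(1-r^2)}{\pi}\int_0^ue^{-b}\big[K_\theta(2b)+K_{1-\theta}(2b)\big]\,db. \tag{42}$$

For $r=0$ we have $K_{1/2}(2b)=\sqrt{\pi/4b}\;e^{-2b}$, and (42) equals ${\rm erf}\sqrt{3u}$. This is McKean's formula (ref. [7, 8]).

Second, let $0<r<1$ and $t=1$. Lachal's density for the $j$-th return to the wall (ref. [7, 9]) is

$$\frac{e^{-v^2-w^2}}{\pi^2u}\int_0^\infty\frac{\gamma\sinh\pi\gamma}{\big(2\cosh\frac{\pi\gamma}3\big)^j}\,K_{i\gamma}(2u)\,d\gamma. \tag{43}$$

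We sum it over odd $j$ with weights $r^{j-1}$. For small $u$ the pole $\gamma=i(1+\theta)$ gives the leading term $3u^\theta e^{-v^2-w^2}/\big(4\pi\,\Gamma(1+\theta)\cos\chi\big)$. Formula (42) gives the same term for $M_1$, because $\sin\pi\theta=(1-r^2)\cos\chi$.

Third, let $r=0$ and $v=w=0$. Along each line $y-x={\rm const}$ the function $G^0_t$ grows from $0$ to $p_t$. So the integral of (26) over $x,y>0$ must be $(4\pi t)^{-1/2}$. The Mellin transform of $e^{-\zeta}U$ (ref. [17]) and the triplication formula give

$$\int_0^\infty g^{1/2}_s(x,0)\,dx=\frac{\Gamma(\frac7{12})\Gamma(\frac{11}{12})}{2\cdot3^{1/4}\,\Gamma(\frac34)}\,s^{-3/4}=\frac{\pi}{\sqrt3\,\Gamma(\frac14)}\,s^{-3/4}. \tag{44}$$

The integral of (26) is then $\frac12\Gamma(\frac14)^{-2}\int_0^t[s(t-s)]^{-3/4}ds=(4\pi t)^{-1/2}$, as required. The integrand reproduces the law of the time of the extremum found in [20].

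**DISCUSSION**

Formulas (3) and (34) carry the explicit solution of [1] from unlimited space to a half-space in the undamped case, and (38) does so for a family of damped equations. Formula (35) is the inverse of the Laplace transform found in [6]. For $0<r<1$ we know of no earlier formula for arbitrary end points, even in the Laplace domain. The ratio $M_t/p_t$ is also the generating function of the number of zeros of integrated Brownian motion with arbitrary given ends.

The functions $h_\mu$, the exponent $\theta$ and the projective symmetry are taken from earlier work. For $r=0$ the product structure of (26) is implicit in the transform of [6], and splitting of a path at its extremum was used in [20]. The new steps are the identity (23), which couples the walls $r$ and $-r$, the identification of its factors with the functions (14), and the extension (30) to cubic shifts.

For constant $\alpha>0$ and $k$ without force we have not found a closed formula. There our result is the estimate (41), which holds for all times but becomes wide when $\alpha t$ is large. Inelastic and diffuse reflection are not covered.
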